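\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\var}{\mathbf{var}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\pa}{\partial}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\title{Counting the sheets of almost-minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness theorem of Maggi, Scardicchio and Stuvard for surfaces with converging boundaries and vanishing total mean curvature. The sheets that the limit attaches to the boundary are counted by intersecting the surfaces with small circles, and the Calder\'on--Zygmund inequality shows that this count passes to the limit. The proof uses no closure or constancy theorem for currents, no flat chains, and no regularity theory. We also give a brief derivation of the accompanying sharp estimates.
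\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gravity bends a soap film. To first order in its half-thickness $d$, the mid-surface $M$ of a film at rest has mean curvature $H_M=\kappa^2d\,\nu_M\cdot e_3$, where $1/\kappa$ is the capillary length \cite[Section 2]{MSS}. The film is therefore only almost minimal, and one would like to know that it lies close to a minimal surface spanning the same wire. The obstruction is bubbling: almost-minimal surfaces may fold onto themselves and cover parts of their limit several times. Maggi, Scardicchio and Stuvard \cite{MSS} found conditions on the wire that prevent this, and the aim of this note is a simpler proof of their result. Here is an informal statement. The precise ones are Theorems \ref{thm main} and \ref{thm estimates}.

\begin{theorem*}
Consider compact oriented hypersurfaces $M_j\subset\R^{n+1}$, of bounded area and lying in a fixed ball, such that $\int_{M_j}|H_{M_j}|\to0$ and $\pa M_j\to\Gamma$ in $C^1$. We make two assumptions on $\Gamma$.

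\smallskip
\noindent{\bf Finiteness:} Every generalized minimal surface with boundary in $\Gamma$ is a sum of pieces taken from a finite list, and these pieces are smooth near $\Gamma$.

\smallskip
\noindent{\bf Accessibility:} Each component of $\Gamma$ touches the edge of some wedge of opening less than $\pi$ which contains $\Gamma$.

\smallskip
\noindent Then the following holds along a subsequence.

\smallskip
\noindent{\bf No bubbling:} The $M_j$ converge, as varifolds and as currents, to a sum $N$ of pieces in which each piece occurs at most once and each component of $\Gamma$ bounds exactly one piece.

\smallskip
\noindent{\bf Estimates:} If $\pa M_j=\Gamma$, if $N$ is smooth and strictly stable, and if $H_{M_j}$ is bounded in $L^p$ for some $p>n$, then $M_j$ is a normal graph over $N$ whose height is controlled linearly by $H_{M_j}$.
\end{theorem*}

\begin{remark}
Everything turns on the number $Q$ of sheets of the limit at an accessible point of $\Gamma$. Their unit conormals lie in a wedge and add up to a vector of length at most one. This forces $Q=1$ if $Q$ is odd, but not otherwise, as two sheets at $120$ degrees show.

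In \cite{MSS} oddness comes from a second limit, taken in the sense of currents. The Federer--Fleming theorem shows that this limit is integral. Allard's regularity theorem and the constancy theorem decompose it along the regular parts of the pieces. A theorem of White \cite{White} then compares its multiplicities, modulo two, with those of the varifold limit. Our proof of Theorem \ref{thm main} uses none of these four results. A small circle linking $\Gamma$ meets $M_j$ an odd number of times, and we show that most such circles meet it exactly $Q$ times. Counting along straight lines instead of circles gives the convergence of the currents.
\end{remark}

\begin{remark}
The bound on the sum of the conormals, and its use together with parity, are taken from \cite{MSS}. The inequality for an odd number of vectors in a wedge is \cite[Lemma 6.16]{DLR}, where De Lellis and Ramic also obtain oddness from an intersection count, in the setting of min-max theory. See \cite[Section 13]{WhiteMCF} for a similar scheme in mean curvature flow. Convergence of the number of intersections with parallel lines is the key point of White's proof in \cite{White}, where it is extracted from the proof of Allard's integrality theorem; Step four below reproves a special case of White's theorem. Lemma \ref{lemma measure} is a variant of Allard's strong constancy lemma \cite{Allard86}, and its proof by singular integrals follows De Philippis, De Rosa and Ghiraldin \cite[Lemma 3.2]{DDG}. De Rosa \cite{DeRosa} used that lemma to prove integrality of limit varifolds. Our contribution is to run this argument along the circles around $\Gamma$, so that the parity is read directly from the surfaces $M_j$.
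\end{remark}

Section \ref{section setting} fixes the notation and the two assumptions, and Section \ref{section counting} proves the counting lemma. The compactness theorem is proved in Section \ref{section compactness}, where Remark \ref{remark union} discusses a convention about overlapping pieces that is implicit in \cite{MSS}. Section \ref{section estimates} contains the estimates.

\section{Almost-minimal surfaces and their boundaries}\label{section setting}

\subsection{Varifolds and currents}
A \emph{surface} is a smooth embedded $n$-dimensional submanifold of $\R^{n+1}$, possibly with boundary. Integrals over surfaces and over their boundaries are taken with respect to $\Ha^n$ and $\Ha^{n-1}$. A compact surface $M$ with mean curvature vector $\HH_M=H_M\nu_M$ and outer unit conormal $\nu^\co_M$ satisfies
\begin{equation}\label{divergence}
\int_M\Div^MX=\int_MX\cdot\HH_M+\int_{\pa M}X\cdot\nu_M^\co\qquad\forall X\in C^1_c(\R^{n+1};\R^{n+1})\,.
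\end{equation}
We write $V=\var(N,\theta)$ for the integral varifold with rectifiable set $N$ and multiplicity $\theta$, and we omit $\theta$ when it equals one. The weight of $V$ is $\|V\|=\theta\,\Ha^n\llcorner N$, and its first variation is $\delta V(X)=\int_N\theta\,\Div^NX$. Convergence of varifolds means convergence of the integrals of compactly supported continuous functions of the point and of the tangent plane. We quote two facts.
\begin{itemize}
\item {\bf Allard's compactness theorem} \cite[6.4]{Allard72}. Integral varifolds $V_j$ with bounded masses, supported in a fixed ball and satisfying $|\delta V_j(X)|\le C\|X\|_{C^0}$, have a subsequence converging to an integral varifold.
\item {\bf Convex hull property} \cite[Theorem 19.2]{Simon}. If an integral varifold has compact support and is stationary outside a compact set $\Gamma$, then it is supported in the convex hull of $\Gamma$.
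\end{itemize}
A Borel unit normal $\nu_N$ to a rectifiable set $N$ defines a multiplicity one current $\cur{N}$, which we identify with the vector measure $\nu_N\,\Ha^n\llcorner N$. When masses are bounded, convergence of currents is weak-$*$ convergence of these measures.

\subsection{The assumptions on the boundary}
From now on $\Gamma\subset\R^{n+1}$ is a smooth, compact, oriented $(n-1)$-dimensional submanifold without boundary.

\begin{definition}\label{def accessible}
A point $x\in\Gamma$ is {\bf accessible} if there are linearly independent vectors $e',e''$ such that
\begin{equation}\label{wedge}
\Gamma\subset x+\{y\in\R^{n+1}:y\cdot e'\ge0\,,\ y\cdot e''\ge0\}\,.
\end{equation}
We call $\Gamma$ {\bf accessible from infinity} if each of its components has an accessible point.
\end{definition}

In \cite{MSS} each component must have a set of accessible points of positive measure. The condition is expressed there both by wedges and by circular cones of opening less than $\pi$. Each such cone lies in a wedge as in \eqref{wedge}, so both forms are covered.

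\begin{definition}\label{def finite}
We say that $\Gamma$ {\bf spans finitely many minimal surfaces without boundary singularities} if there is a finite family of compact $\Ha^n$-rectifiable sets $N_i$, the {\bf pieces}, with the following properties.
\begin{enumerate}
\item[(i)] The set $\Gamma^{(i)}=N_i\cap\Gamma$ is a union of components of $\Gamma$. Near $\Gamma^{(i)}$, the set $N_i$ is a surface with boundary $\Gamma^{(i)}$ and outer unit conormal $\nu_i^\co$, and
\begin{equation}\label{piece}
\int_{N_i}\Div^{N_i}X=\int_{\Gamma^{(i)}}X\cdot\nu_i^\co\qquad\forall X\in C^1_c(\R^{n+1};\R^{n+1})\,.
\end{equation}
\item[(ii)] Every integral varifold with bounded support and bounded first variation which is stationary in $\R^{n+1}\setminus\Gamma$ equals $\sum_iq_i\,\var(N_i)$ for some integers $q_i\ge0$.
\end{enumerate}
\end{definition}

This is \cite[Definition 3.6]{MSS} without its connectedness and orientability requirements, which we do not need. We discard pieces of zero area. Testing \eqref{piece} with $X(x)=x$ near $N_i$ then shows that no $\Gamma^{(i)}$ is empty.

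\section{Counting intersections}\label{section counting}

Varifold convergence controls the average number of intersections of a surface with a family of curves. This says nothing about parity, because an average of odd numbers can be even. We show that a bound on the total mean curvature upgrades convergence of averages to convergence in measure.

Let $K(y)=y/(n\omega_n|y|^n)$ be the gradient of the fundamental solution of the Laplacian in $\R^n$. For $\varphi\in C^\infty_c(\R^n)$ we have $\varphi=\sum_aK^a*\pa_a\varphi$, and the Calder\'on--Zygmund inequality \cite[Chapters II and III]{Stein} states that
\begin{equation}\label{CZ}
\big|\{|K^a*\pa_b\varphi|>t\}\big|\le C(n)\,t^{-1}\,\|\varphi\|_{L^1}\qquad\forall t>0\,,\quad 1\le a,b\le n\,.
\end{equation}

\begin{lemma}\label{lemma measure}
Let $h_k,h\in L^1(\R^n)$, with $h_k\to h$ as distributions. Suppose that
\[
\nabla h_k=\Div F_k+g_k\,,\qquad |F_k|(\R^n)\to0\,,\qquad\sup_k|g_k|(\R^n)<\infty\,,
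\]
for matrix-valued measures $F_k$ and vector-valued measures $g_k$, and that $h_k,F_k,g_k$ are supported in a fixed ball. Then $h_k\to h$ in measure.
\end{lemma}

\begin{proof}
Mollifying at a scale so small that $h_k$ moves by at most $1/k$ in $L^1$, we may assume that $h_k,F_k,g_k$ are smooth. Then
\[
h_k=\sum_{a,b}K^a*\pa_bF_k^{ab}+\sum_aK^a*g_k^a\,.
\]
The first sum tends to zero in measure, by \eqref{CZ}. It also tends to zero as a distribution, since $K^a*\pa_b\varphi$ is bounded for each test function $\varphi$. Hence the second sum tends to $h$ as a distribution. Because $K\in L^1_{\rm loc}$, the second sum is bounded and equicontinuous under translations in $L^1_{\rm loc}$. It is therefore precompact in $L^1_{\rm loc}$, and converges to $h$ there.
\end{proof}

\begin{lemma}[Counting lemma]\label{lemma counting}
Let $U\subset\R^{n+1}$ be open, and let $\Phi:U\to\R^n$ be a smooth map whose components have orthonormal gradients. Let $S_k$ be compact surfaces with
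\[
\pa S_k\cap U=\emptyset\,,\qquad\sup_k\int_{S_k}|H_{S_k}|<\infty\,,\qquad\var(S_k)\to\var(P,\theta)\,,
\]
where, almost everywhere in $P\cap U$, the tangent plane of $P$ is orthogonal to the fibers of $\Phi$. Then, for each $\chi\in C^\infty_c(U)$,
\[
h_k(y):=\sum_{x\in S_k\cap\Phi^{-1}(y)}\chi(x)\qquad\text{converges in measure to}\qquad h(y):=\sum_{x\in P\cap\Phi^{-1}(y)}\theta(x)\,\chi(x)\,.
\]
\end{lemma}

\begin{proof}
Set $p=\nabla\Phi[\nu_{S_k}]\in\R^n$. The tangential gradients on $S_k$ of the components of $\Phi$ have Gram matrix $\Id-p\otimes p$, so the Jacobian of $\Phi$ on $S_k$ is $J=\sqrt{1-|p|^2}$. By the area formula,
\[
\int_{\R^n}h_k\,\varphi=\int_{S_k}\chi\,J\,(\varphi\circ\Phi)\qquad\forall\varphi\in C^0_c(\R^n)\,.
\]
On $P$ the corresponding vector $p$ vanishes. Thus varifold convergence gives $h_k\to h$ as distributions, and $\int_{S_k}|\chi|\,|p|^2\to0$.

Given $\xi\in C^\infty_c(\R^n;\R^n)$, put $Y_a=\chi\nabla\Phi^a$ and $X=\sum_a(\xi^a\circ\Phi)\,Y_a$. Then
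\[
\Div^{S_k}X=\chi\,(\Id-p\otimes p):(\nabla\xi\circ\Phi)+\sum_a(\xi^a\circ\Phi)\,\Div^{S_k}Y_a\,,
\]
and \eqref{divergence} yields
\begin{align*}
\int_{\R^n}h_k\,\Div\xi&=\int_{S_k}\chi\,\big((J-1)\,\Id+p\otimes p\big):(\nabla\xi\circ\Phi)\\
&\quad+\sum_a\int_{S_k}(\xi^a\circ\Phi)\,\big(Y_a\cdot\HH_{S_k}-\Div^{S_k}Y_a\big)\,.
\end{align*}
This says that $\nabla h_k=\Div F_k+g_k$, for measures $F_k$ and $g_k$ supported in $\Phi(\operatorname{spt}\chi)$ with
\[
|F_k|(\R^n)\le C\int_{S_k}|\chi|\,|p|^2\to0\,,\qquad|g_k|(\R^n)\le C\int_{S_k\cap\operatorname{spt}\chi}\big(1+|H_{S_k}|\big)\le C\,.
\]
Now apply Lemma \ref{lemma measure}.
\end{proof}

\section{The compactness theorem}\label{section compactness}

\begin{theorem}\label{thm main}
Let $\Gamma$ be accessible from infinity and span finitely many minimal surfaces without boundary singularities. Let $M_j$ be compact oriented surfaces with
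\[
\sup_j\Big(\Ha^n(M_j)+\max_{x\in M_j}|x|\Big)<\infty\,,\qquad\lim_{j\to\infty}\int_{M_j}|H_{M_j}|=0\,.
\]
Assume that $\pa M_j=f_j(\Gamma)$ as oriented manifolds, where $\|f_j-{\rm id}\|_{C^1(\Gamma)}\to0$. Then there are pieces $\{N_i\}_{i\in I}$, with Borel unit normals $\nu_{N_i}$, such that:
\begin{enumerate}
\item[(a)] the sets $\Gamma^{(i)}$, $i\in I$, form a partition of $\Gamma$;
\item[(b)] along a subsequence,
\[
\var(M_j)\to V=\sum_{i\in I}\var(N_i)\,,\qquad\cur{M_j}\to T=\sum_{i\in I}\cur{N_i}\,;
\]
\item[(c)] $\pa T=\cur{\Gamma}$, and there is a unit vector field $\nu$ normal to $\Gamma$ such that $\delta V(X)=\int_\Gamma X\cdot\nu$ for all $X\in C^1_c(\R^{n+1};\R^{n+1})$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remark union}
In \cite[Theorem 4.1]{MSS} the sums in (b) are written as the multiplicity one varifold and current of the set $N=\bigcup_{i\in I}N_i$. The two statements agree as soon as the selected pieces meet one another in $\Ha^n$-null sets, and this is taken for granted in Steps two and five of the proof given there. It is automatic when $\Gamma$ is connected, since $I$ is then a singleton. It is also automatic for connected pieces without singularities: if two of them shared positive area, they would coincide by analytic continuation, against (a). For singular pieces we do not know whether it follows from the definition as printed. If it is not read as part of that definition, then neither proof justifies replacing the sum by the union. We keep the sums so that no hypothesis has to be added.
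\end{remark}

\begin{proof}[Proof of Theorem \ref{thm main}]
{\it Step one: the limit varifold.} By \eqref{divergence} and the convergence of $f_j$, the varifolds $\var(M_j)$ satisfy the assumptions of Allard's compactness theorem. A subsequence converges to an integral varifold $V$, and
\begin{equation}\label{variation}
|\delta V(X)|\le\lim_{j\to\infty}\int_{\pa M_j}|X|=\int_\Gamma|X|\qquad\forall X\in C^1_c(\R^{n+1};\R^{n+1})\,.
\end{equation}
Definition \ref{def finite}(ii) therefore gives $V=\sum_iq_i\,\var(N_i)$. Comparing \eqref{variation} with \eqref{piece}, and using the continuity of the conormals, we find
\begin{equation}\label{force}
\Big|\sum_{i\,:\,x\in N_i}q_i\,\nu_i^\co(x)\Big|\le1\qquad\text{for every }x\in\Gamma\,.
\end{equation}

We shall blow up twice, in the following way. Suppose that the rescalings of $V$ by $x'\mapsto(x'-x)/r$ converge to a varifold $W$ as $r\to0$. Take $r_k\to0$, and let $j(k)\to\infty$ sufficiently fast. Then the surfaces $S_k=(M_{j(k)}-x)/r_k$ satisfy
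\begin{equation}\label{blowup}
\var(S_k)\to W\,,\qquad\int_{S_k}|H_{S_k}|\to0\,,\qquad r_k^{-1}\,\|f_{j(k)}-{\rm id}\|_{C^1(\Gamma)}\to0\,.
\end{equation}

\medskip
\noindent{\it Step two: the number of sheets at $x\in\Gamma$ is odd.} Use coordinates $(z,w)\in\R^{n-1}\times\R^2$ with $T_x\Gamma=\{w=0\}$. List the inner conormals $-\nu_i^\co(x)$ of the pieces through $x$, each repeated $q_i$ times, as unit vectors $v_1,\dots,v_Q\in\R^2$. The pieces are smooth near $x$, so \eqref{blowup} holds with $W$ equal to the sum of the $Q$ half-planes $\R^{n-1}\times[0,\infty)v_l$. By the last condition in \eqref{blowup}, for large $k$ the part of $\pa S_k$ in $\{|z|<1,\,|w|<2\}$ is a graph $w=\gamma_k(z)$ over $\{|z|<1\}$, with $|\gamma_k|<1$. Set
\[
U=\{|z|<1\,,\ 1<|w|<2\}\,,\qquad\Phi(z,w)=(z,|w|)\,.
\]
The fibers of $\Phi$ are circles, and each half-plane meets each of them once and orthogonally. Let $m_k(z,\rho)$ be the number of points of $S_k$ on the circle $\Phi^{-1}(z,\rho)$. Lemma \ref{lemma counting}, applied with $\chi=\zeta\circ\Phi$ for $\zeta\in C^\infty_c(\Phi(U))$, shows that $m_k\to Q$ locally in measure on $\Phi(U)$.

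By Sard's theorem, for almost every $(z,\rho)\in\Phi(U)$ the surface $S_k$ meets the disk $\{z\}\times\{|w|\le\rho\}$ in a compact one-dimensional manifold. Its endpoints are $(z,\gamma_k(z))$ and the $m_k(z,\rho)$ points on the circle. Such a manifold has an even number of endpoints. Thus $m_k$ is odd almost everywhere, and so $Q$ is odd.

\medskip
\noindent{\it Step three: there is one sheet.} Now let $x$ be accessible. The vectors $e',e''$ in \eqref{wedge} are normal to $\Gamma$ at $x$, because $x$ minimizes the corresponding linear functions on $\Gamma$. The convex hull property gives $v_l\cdot e'\ge0$ and $v_l\cdot e''\ge0$, so the $v_l$ lie in a sector of $\R^2$ of angle less than $\pi$. Write $Q=2s+1$, order the vectors by angle, and let $\beta_l$ be the angle between $v_l$ and the middle vector $v_{s+1}$. By \eqref{force},
\[
1\ge v_{s+1}\cdot\sum_{l=1}^Qv_l=1+\sum_{l=1}^s\big(\cos\beta_l+\cos\beta_{Q+1-l}\big)\,.
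\]
Each term of the last sum is positive, since $\beta_l+\beta_{Q+1-l}<\pi$. Hence $s=0$ and $Q=1$.

Every component of $\Gamma$ has an accessible point. So, for every component, the $q_i$ of the pieces containing it add up to one. With $I=\{i:q_i\ne0\}$, this proves (a) and the first limit in (b). The formula for $\delta V$ in (c) follows by summing \eqref{piece} over $I$.

\medskip
\noindent{\it Step four: the orientation.} Write $V=\var(N,\theta)$, where $N=\bigcup_{i\in I}N_i$ and $\theta(x)$ is the number of $i\in I$ with $x\in N_i$. Along a further subsequence the vector measures $\cur{M_j}$ converge to some $T$ with $|T|\le\|V\|$, so that $T=\tau\,\Ha^n\llcorner N$ for a bounded Borel field $\tau$. Moreover $\pa T=\lim_j(f_j)_\#\cur{\Gamma}=\cur{\Gamma}$. It remains to show that, for almost every $x\in N$,
\begin{equation}\label{claim}
\tau(x)\text{ is a sum of $\theta(x)$ unit normals to }T_xN\,.
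\end{equation}
Indeed, assigning these normals to the pieces through $x$ in order of their indices, with those equal to a fixed Borel normal of $N$ first, we obtain Borel fields $\nu_{N_i}$ with $T=\sum_{i\in I}\cur{N_i}$.

Almost every $x\in N$ lies outside $\Gamma$, has an approximate tangent plane $P$, and is a Lebesgue point of $\theta$ and $\tau$. At such a point we can arrange \eqref{blowup} with
\[
W=\theta(x)\,\var(P)\,,\qquad\cur{S_k}\to\tau(x)\,\Ha^n\llcorner P\,,\qquad\pa S_k\cap B_2=\emptyset\,.
\]
Use coordinates $(y,t)\in\R^n\times\R$ with $P=\{t=0\}$, and write $\nu_{S_k}=(\nu^1,\dots,\nu^{n+1})$. Varifold convergence gives $\int_{S_k\cap B_2}|\nu^a|\to0$ for $a\le n$, so $\tau(x)=\alpha\,e_{n+1}$ for some $\alpha\in\R$. Fix $\chi\in C^\infty_c(B_2)$ with $\chi=1$ on $B_1$, and count along vertical lines, without and with signs:
\[
h_k(y)=\sum_{t\,:\,(y,t)\in S_k}\chi(y,t)\,,\qquad\tilde h_k(y)=\sum_{t\,:\,(y,t)\in S_k}\chi(y,t)\,\operatorname{sign}\nu^{n+1}(y,t)\,.
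\]
Lemma \ref{lemma counting} with $\Phi(y,t)=y$ gives $h_k\to\theta(x)\,\chi(\cdot,0)$ in measure. For $\varphi\in C^\infty_c(\R^n)$ and $a\le n$, the area formula and Stokes' theorem give
\[
\int_{\R^n}\tilde h_k\,\varphi=\int_{S_k}\varphi\,\chi\,\nu^{n+1}\,,\qquad
\int_{\R^n}\tilde h_k\,\pa_a\varphi=\int_{S_k}\varphi\,\big(\nu^a\,\pa_t\chi-\nu^{n+1}\,\pa_a\chi\big)\,.
\]
Thus Lemma \ref{lemma measure} applies with $F_k=0$, and $\tilde h_k\to\alpha\,\chi(\cdot,0)$ in measure.

Finally, the compact set $Z=\{|y|\le1/2\}\cap\overline{B_2}\setminus B_1$ misses $P$, so $\Ha^n(S_k\cap Z)\to0$. Hence, for $y$ in $\{|y|\le1/2\}$ outside a set of vanishing measure, $h_k(y)$ is an integer and $\tilde h_k(y)$ is a sum of $h_k(y)$ numbers equal to $\pm1$. Letting $k\to\infty$, we see that $\alpha$ is a sum of $\theta(x)$ such numbers. This is \eqref{claim}.
\end{proof}

\begin{remark}
Orientations enter only in Step four. Conclusion (a) and the varifold convergence therefore hold for non-orientable surfaces as well.
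\end{remark}

\section{Decay estimates}\label{section estimates}

We close with the quantitative part of the result of \cite{MSS}. The ingredients are the same as there, but a single Taylor expansion replaces the computations in local frames.

\begin{theorem}\label{thm estimates}
In Theorem \ref{thm main}, suppose that $\pa M_j=\Gamma$, that $\sup_j\|H_{M_j}\|_{L^p(M_j)}<\infty$ for some $p>n$, and that $\var(M_j)\to\var(N)$ for a compact oriented minimal surface $N$ with boundary $\Gamma$ and shape operator $A$. Assume that, for some $\lambda>0$,
\[
\mathcal Q(\varphi):=\int_N|\nabla\varphi|^2-|A|^2\varphi^2\ge\lambda\int_N\varphi^2\qquad\forall\varphi\in W^{1,2}_0(N)\,.
\]
Then, for large $j$, we have $M_j=\{x+u_j(x)\,\nu_N(x):x\in N\}$, where $u_j$ is smooth, vanishes on $\Gamma$, and tends to zero in $C^1(N)$. Moreover $\Ha^n(M_j)\ge\Ha^n(N)$ and, with $C=C(N,p)$,
\begin{gather}
\big(\Ha^n(M_j)-\Ha^n(N)\big)^{1/2}+\|u_j\|_{W^{1,2}(N)}\le C\,\|H_{M_j}\|_{L^2(M_j)}\,,\label{L2}\\
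\|u_j\|_{C^0(N)}\le C\,\|H_{M_j}\|_{L^p(M_j)}\,.\label{C0}
\end{gather}
\end{theorem}

\begin{proof}
{\it Step one: reduction to graphs.} As in \cite{MSS}, we use Allard's regularity theorems \cite[Section 8]{Allard72}, \cite[Section 4]{Allard75}. They apply to a ball $B_r(x)$ with $x\in M_j$ and $r^{1-n/p}\|H_{M_j}\|_{L^p}$ small, in two cases: the ball misses $\Gamma$ and the area ratio of $M_j$ in it is close to $1$; or $x\in\Gamma$, $r$ is small in terms of $\Gamma$, and the area ratio is close to $1/2$. In both cases $M_j$ is a graph near $x$, on a scale comparable to $r$, with uniform bounds on the H\"older norm of its gradient.

Since $N$ is smooth and $\var(M_j)\to\var(N)$, these conditions hold for large $j$ near each point of $N$, with a radius independent of $j$. The lower area bound from the monotonicity formula excludes points of $M_j$ at a fixed distance from $N$. Hence $M_j\to N$ in $C^1$. As the boundaries agree, the nearest point projection onto a smooth extension of $N$ maps $M_j$ diffeomorphically onto $N$. This defines $u=u_j$.

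\medskip
\noindent{\it Step two: the estimates.} The area of $M_j$ is $\int_NG(x,u,\nabla u)$, where
\[
G(x,t,\xi)=\det(\Id+tA)\,\sqrt{1+|(\Id+tA)^{-1}\xi|^2}\,.
\]
Since $\operatorname{tr}A=0$, the second order Taylor polynomial of $G$ at $(t,\xi)=0$ is $1+\frac12(|\xi|^2-|A|^2t^2)$. The first variation formula reads
\begin{equation}\label{EL}
-\Div G_\xi(x,u,\nabla u)+G_t(x,u,\nabla u)=\eta\,,\qquad|\eta(x)|\le2\,\big|H_{M_j}(x+u\,\nu_N)\big|\,.
\end{equation}
Strict stability and the boundedness of $A$ make $\mathcal Q(u)$ comparable to $\|u\|_{W^{1,2}}^2$. Expanding the area, and testing \eqref{EL} with $u$, we deduce from $\|u\|_{C^1}\to0$ that
\begin{equation}\label{expansion}
\Ha^n(M_j)-\Ha^n(N)=\big(\tfrac12+o(1)\big)\,\mathcal Q(u)\,,\qquad\int_N\eta\,u=\big(1+o(1)\big)\,\mathcal Q(u)\,.
\end{equation}
The Cauchy--Schwarz inequality now gives \eqref{L2}.

We have $G_\xi(x,t,0)=0$, $G_{\xi\xi}(x,0,0)=\Id$ and $G_t(x,0,0)=0$. So \eqref{EL} can be written as $-\Div(a\nabla u)+b\cdot\nabla u+c\,u=\eta$, with uniformly bounded coefficients and $a$ close to $\Id$. For such equations, with $u=0$ on $\pa N$, the De Giorgi--Moser estimate \cite[Theorems 8.17 and 8.25]{GT}, applied in charts, gives
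\[
\|u\|_{C^0}\le C\,\big(\|u\|_{W^{1,2}}+\|\eta\|_{L^p}\big)\,;
\]
for $n=1$ this is just the Sobolev embedding. By \eqref{expansion}, $\|u\|_{W^{1,2}}^2\le C\,\|\eta\|_{L^p}\|u\|_{C^0}$, and Young's inequality yields \eqref{C0}.
\end{proof}

\begin{thebibliography}{MSS19}

\bibitem[All72]{Allard72} W.~K. Allard. On the first variation of a varifold. \emph{Ann. of Math. (2)} 95 (1972), 417--491.

\bibitem[All75]{Allard75} W.~K. Allard. On the first variation of a varifold: boundary behavior. \emph{Ann. of Math. (2)} 101 (1975), 418--446.

\bibitem[All86]{Allard86} W.~K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.} 44 (1986), 1--28.

\bibitem[DLR18]{DLR} C. De Lellis and J. Ramic. Min-max theory for minimal hypersurfaces with boundary. \emph{Ann. Inst. Fourier} 68 (2018), 1909--1986.

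\bibitem[DDG18]{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin. Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies. \emph{Comm. Pure Appl. Math.} 71 (2018), 1123--1148.

\bibitem[DR18]{DeRosa} A. De Rosa. Minimization of anisotropic energies in classes of rectifiable varifolds. \emph{SIAM J. Math. Anal.} 50 (2018), 162--181.

\bibitem[GT01]{GT} D. Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem[MSS19]{MSS} F. Maggi, A. Scardicchio and S. Stuvard. Soap films with gravity and almost-minimal surfaces. \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 6877--6912. Numbering refers to arXiv:1807.05200.

\bibitem[Sim83]{Simon} L. Simon. \emph{Lectures on geometric measure theory}. Australian National University, 1983.

\bibitem[Ste70]{Stein} E.~M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.

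\bibitem[Whi09]{White} B. White. Currents and flat chains associated to varifolds, with an application to mean curvature flow. \emph{Duke Math. J.} 148 (2009), 41--62.

\bibitem[Whi19]{WhiteMCF} B. White. Mean curvature flow with boundary. arXiv:1901.03008.

\end{thebibliography}

\end{document}
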